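\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\prf}{\noindent\textit{Proof}: }
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\medskip}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator*{\Res}{Res}

\title{Complete spectrum of the $gl(M|N)$ open spin chains\\
with arbitrary soliton preserving boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rational $gl(M|N)$ open spin chain in the vector representation is
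studied for an arbitrary pair of even invertible soliton preserving
reflection matrices. These need not commute or be diagonalisable. In each
sector the spectrum, with its multiplicities, is shown to be given by the
solutions of one discrete Wronskian equation for even polynomials. This holds
for all inhomogeneities, the homogeneous chain included. When the two
boundaries are in resonance the equation can degenerate, and the spectrum is
obtained as a limit. For non-resonant commuting boundaries, the dressing
hypothesis of the analytical Bethe Ansatz is derived.
\end{abstract}

\section*{Introduction}

An integrable open spin chain is specified by an $R$ matrix and two
reflection matrices $K^\pm$, one for each end \cite{Che,Skl}. For the rational
$gl(M|N)$ $R$ matrix, Arnaudon, Avan, Cramp\'e, Doikou, Frappat and Ragoucy
\cite{AACDFR} classified the even invertible reflection matrices and wrote
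Bethe equations for the associated chains. Their solution of the soliton
preserving case has two limitations. The matrices $K^\pm$ must be
diagonalisable in a common basis. Also, the form of the eigenvalues is
postulated, so that one knows neither which solutions of the Bethe equations
give eigenvalues, nor whether all eigenvalues are reached.

Commuting boundaries were pursued in \cite{RS,BR}. For non-commuting ones,
nested inhomogeneous $T$--$Q$ relations were proposed for $gl(N)$ in
\cite{CYSW}, and for small superalgebras in \cite{tJ,su22}. Completeness is
known for $gl(2)$ \cite{KMN,CYSW2}. The strongest result we know in higher
rank is due to Maillet and Niccoli \cite{MN}. For generic inhomogeneities,
they build a separated basis for $gl(N)$ and characterise the whole spectrum
for $gl(3)$. Closed chains are much better understood: at every rank, and for
all inhomogeneities, their spectrum is given by a single Wronskian equation
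\cite{MTV,CLV}. For open chains, Wronskian relations appear in rank one in
\cite{Nep1,Nep2}, and for diagonal twists in the reflection-invariant opers of
\cite{KSS1,KSS2}, which are matched with non-degenerate solutions of Bethe
equations.

We prove here a completeness theorem for open chains, for all $M$, $N$, all
inhomogeneities and all pairs $K^\pm$ of the classification
(Theorem~\ref{thm}). The equation has as many unknowns as the chain has sites,
and it has no spurious solution. There are three reservations. At certain
resonant boundary parameters the spectrum is only obtained as a limit. We
determine algebraic multiplicities, but not the Jordan blocks that may occur
for special parameters. Soliton non-preserving boundaries are not treated.

Several ideas come from earlier work. Schubert cells of polynomials and their
graded counting are used for closed chains in \cite{MTV}, and \cite{CLV}
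reduces the graded case to ordinary Wronskians. The link between
eigenvalues and Wronskians is a form of quantum--classical duality
\cite{GZZ,KSS2}. We realise it with the difference-reflection operators of
Hecke algebras \cite{Lus,Che2}, restricted to functions of one variable as in
\cite{EG}. The last section is an open version of the B\"acklund
transformations of \cite{KSZ}.

The paper is arranged as follows. Section~\ref{s1} introduces the transfer
matrix and its sectors, and Section~\ref{s2} states the theorem. The solutions
are counted in Section~\ref{s3} and identified with the eigenvalues in
Section~\ref{s4}. Section~\ref{s5} derives the dressing functions. Two
technical tools are left to the appendices.

\section{Reflection matrices and transfer matrix}\label{s1}

\subsection{The $R$ and $K$ matrices}

Let $V=\CC^{M|N}$, $d=M-N$ and $R_{ij}(u)=1+P_{ij}/u$, where $P$ is the graded
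permutation. The spectral parameter of \cite{AACDFR} is $iu$. By
\cite[Prop.~5.1]{AACDFR}, every even invertible solution of the reflection
equation is, up to a scalar function, of the form $\xi+uE$ with $E^2$ scalar.
The general pair of boundaries is therefore
\begin{equation}
K^-(u)=\xi+uE,\qquad K^+(u)=\eta_0+(u+\tfrac d2)F,\qquad
E^2=\alpha^2,\quad F^2=\beta^2 ,
\end{equation}
with $(\xi,\alpha)\ne(0,0)$ and $(\eta_0,\beta)\neq(0,0)$. No relation between
the even matrices $E$ and $F$ is assumed. We set $\eta=\eta_0+\hf\str F$.

\subsection{The transfer matrix}

For $\theta\in\CC^L$, the operators
\[
t(u)=\str_0 K_0^+(u)\,R_{0L}(u-\theta_L)\cdots R_{01}(u-\theta_1)\,K_0^-(u)\,
R_{01}(u+\theta_1)\cdots R_{0L}(u+\theta_L)
\]
on $V^{\otimes L}$ commute with each other \cite{Skl,AACDFR}. Put
\[
X_j=R_{j,j-1}(u-\theta_{j-1})\cdots R_{j1}(u-\theta_1)\,K_j^-(u)\,
R_{j1}(u+\theta_1)\cdots R_{j,j-1}(u+\theta_{j-1}).
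\]

\begin{proposition}
One has $t(u)=\str K^+(u)K^-(u)+(2u+d)\,\tau(u)$, where
\begin{equation}\label{tau}
\tau(u)=\sum_{j=1}^L\frac{\eta X_j+\hf(u+\theta_j)X_jF_j+\hf(u-\theta_j)F_jX_j}
{u^2-\theta_j^2}.
\end{equation}
\end{proposition}
\prf Expand the two factors $R_{0L}$ and use $\str_0(K_0^+P_{0L})=K_L^+$. The
transfer matrices for $L$ and $L-1$ sites differ by
\[
\frac{X_LK_L^+}{u-\theta_L}+\frac{K_L^+X_L}{u+\theta_L}
+\frac{(\str K^+)X_L}{u^2-\theta_L^2},
\]
which is $2u+d$ times the last term of (\ref{tau}).\finproof

The Yang--Baxter equation shows that $\tau(u;\theta)$ is covariant:
\begin{equation}\label{cov}
\tau(u;\theta)\,\check R_i(\theta_{i+1}-\theta_i)
=\check R_i(\theta_{i+1}-\theta_i)\,\tau(u;\pi_i\theta),\qquad
\check R_i(v)=\frac{vP_{i,i+1}+1}{v+1},
\end{equation}
where $\pi_i$ exchanges the entries $i$ and $i+1$.

\subsection{Sectors}

Let $\cA$ be the algebra with generators $E,F$ and relations $E^2=\alpha^2$,
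$F^2=\beta^2$. It is a Clifford algebra over the polynomials in the central
element $x=\hf(EF+FE)$. Its simple modules $S$ are of two kinds:
\begin{itemize}
\item the one-dimensional modules $S=(e,f)$, where $E=e=\pm\alpha$ and
$F=f=\pm\beta$; we write $x_S=ef$ and $-S=(-e,-f)$;
\item one two-dimensional module $S_x$ for each value $x_S=x$ with
$x^2\neq\alpha^2\beta^2$.
\end{itemize}

By (\ref{tau}), $\tau(u)$ lies in $\cA_L=\cA^{\otimes L}\rtimes\mathfrak S_L$,
and $\tau(\infty)=\sum_jx_j$, where $x_j$ is $x$ acting at site $j$. By
Clifford theory, the finite-dimensional simple $\cA_L$-modules $\sigma_\lambda$
are labelled by families $\lambda=(\lambda^S)$ of partitions of total size $L$.
The module $\sigma_\lambda$ is induced from the product over $S$ of the modules
$S^{\otimes|\lambda^S|}\otimes\mathrm{Specht}(\lambda^S)$. With $H$ the product
of the hook lengths,
\begin{equation}\label{dim}
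\dim\sigma_\lambda=L!\prod_S\frac{(\dim S)^{|\lambda^S|}}{H(\lambda^S)},\qquad
\sigma_\lambda\big|_{\cA_{L-1}\otimes\cA}
=\bigoplus_{\square}\sigma_{\lambda-\square}\otimes S(\square).
\end{equation}
The sum runs over the removable boxes, and $S(\square)$ is the label of the
partition containing $\square$.

Suppose that $S$ occurs among the composition factors of $V$, $m_S$ times with
even parity and $m_S'$ times with odd parity. By Schur--Weyl duality
\cite{Ser,BeRe}, the multiplicity of $\sigma_\lambda$ in a composition series
of $V^{\otimes L}$ is
\begin{equation}\label{mult}
m(\lambda)=\prod_S\dim\mathcal V_{m_S|m_S'}(\lambda^S).
\end{equation}
Here $\mathcal V_{m|m'}(\nu)$ is the covariant $gl(m|m')$-module with diagram
$\nu$, which is non-zero exactly when $\nu_{m+1}\le m'$. It is therefore enough
to find the spectrum of $\tau(u)$ in each \emph{sector} $\sigma_\lambda$.

\section{Spectrum of the transfer matrix}\label{s2}

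\subsection{The Wronskian equation}

Fix $\lambda$, and integers $n_S\ge0$, almost all zero, such that $\lambda^S$
has at most $n_S$ rows. One may take for $n_S$ the number of rows. For $N=0$
one may also take $n_S=m_S$. Put
\[
r=\sum_Sn_S\dim S,\qquad a=\xi-\hf\sum_{S=(e,f)}n_Se,\qquad
b=\eta-\hf\sum_{S=(e,f)}n_Sf .
\]
Let $G(v)$ be the $r\times r$ block diagonal matrix with $n_S$ blocks
$G_S(v)$, where
\begin{gather}
G_{(e,f)}(v)=(a+ev)(b+fv),\qquad G_{S_x}(v)=ab+xv^2+vY(v),\label{G}\\
Y(v)=\begin{pmatrix}0&D(v)\\1&0\end{pmatrix},\qquad
D(v)=(x^2-\alpha^2\beta^2)v^2+\beta^2a^2+\alpha^2b^2+2xab.\notag
\end{gather}
One has $G(0)=ab$ and
$G(v)G(-v)=\gamma(v):=(a^2-\alpha^2v^2)(b^2-\beta^2v^2)$.

The even polynomials with values in $\CC^{\dim S}$ have a basis $(p_k)_{k\ge0}$,
and we call $k$ the \emph{level}. For $\dim S=1$ it is $p_k=u^{2k}$. For
$\dim S=2$ it is $p_{2k}=(u^{2k},0)$, $p_{2k+1}=(0,u^{2k})$. For each $S$ let
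$k_i=\lambda_i^S+n_S-i$ and
\begin{equation}\label{cell}
Q_{S,i}=p_{k_i}+\sum_{k<k_i,\ k\notin\{k_1,\dots,k_{n_S}\}}c_{S,i,k}\,p_k,
\qquad 1\le i\le n_S .
\end{equation}
Together these form a column $Q(u)\in\CC^r$. There are $L$ free coefficients,
so the columns $Q$ form an affine space $\Omega_\lambda\cong\CC^L$. The
\emph{vacuum} $Q^0$ has components $p_{n_S-i}$. For $j\geq0$ define
\begin{gather*}
Q^{[j]}(u)=G(u+\hf)G(u+\tfrac32)\cdots G(u+j-\hf)\,Q(u+j),\\
C(u)=\det\big(Q^{[0]},\dots,Q^{[r-2]},Q^{[r-1]}\big)(u-\tfrac{r-1}2),\\
C_1(u)=\det\big(Q^{[0]},\dots,Q^{[r-2]},Q^{[r]}\big)(u-\tfrac{r-1}2).
\end{gather*}
Let $C^0$, $C_1^0$ be the same determinants for $Q^0$, and set
\begin{equation}\label{tauQ}
\tau_Q(u)=\frac{2u}{(2u+r)(2u+r-1)}
\left(\frac{C_1(u)}{C(u)}-\frac{C_1^0(u)}{C^0(u)}\right).
\end{equation}
An invertible linear recombination of the components with a given label $S$
multiplies $C$ and $C_1$ by the same constant.

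We call the data \emph{resonant} if $\alpha\beta\ne0$ and there is an $S=(e,f)$
with $n_Sn_{-S}\neq0$ and $\xi/e+\eta/f\in\ZZ$.

\subsection{Completeness}

\begin{theorem}\label{thm}
Let $\lambda$ be any sector and let $\theta\in\CC^L$ be arbitrary. For
non-resonant data, the following holds.
\begin{itemize}
\item[(i)] $C^0\ne0$, and $C/C^0$ is a non-zero constant, independent of $Q$,
times a monic polynomial $W_Q(u)$ of degree $L$ in $u^2$. The equation
\begin{equation}\label{WBE}
W_Q(u)=\prod_{j=1}^L(u^2-\theta_j^2)
\end{equation}
has exactly $\dim\sigma_\lambda$ solutions in $\Omega_\lambda$, counted with
multiplicity.
\item[(ii)] Taking the product over these solutions, with multiplicity,
\begin{equation}\label{main}
\det{}_{\sigma_\lambda}\big(\Lambda-\tau(u)\big)
=\prod_Q\big(\Lambda-\tau_Q(u)\big).
\end{equation}
\end{itemize}
For resonant data, the left-hand side of (\ref{main}) is the limit of the
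right-hand side as $\eta$ tends to its resonant value.
\end{theorem}

Thus the eigenvalues of $t(u)$ are exactly the functions
$\str K^+K^-+(2u+d)\tau_Q$, each solution being counted $m(\lambda)$ times. The
last assertion of the theorem follows from (ii), since $\tau(u)$ is polynomial
in $\eta$.

\paragraph{Remark 1.} Take $gl(2)$ with $V=S_x$, so that the boundaries do not
commute. Then $Q=(p,q)$ has level $L$. With $p^\pm=p(u\pm\hf)$, equation
(\ref{WBE}) reads
\[
(\xi\eta+xu^2)(p^-q^+-p^+q^-)+u\big(p^+p^--D(u)\,q^+q^-\big)
\;\propto\; u\prod_j(u^2-\theta_j^2).
\]
Its $2^L$ solutions give the whole spectrum. For $V=S\oplus(-S)$, equation
(\ref{WBE}) is the relation which was conjectured in \cite{Nep1} to select the
physical Bethe roots.

\paragraph{Remark 2.} With the smallest $n_S$, a resonance requires two
opposite one-dimensional factors in $V$ and $\alpha\beta\neq0$. It never occurs
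if one of $K^\pm$ is scalar or non-diagonalisable. The hypothesis cannot simply
be removed from (i). Indeed, let $S=(1,1)$, $\lambda^{\pm S}=(1)$, $n_{\pm S}=1$
and $\xi+\eta=0$. Then $Q=(u^2+c,u^2+c')$ and $C=2u(u^2-\xi^2)(c-c')$, whose
zeros cannot be prescribed.

\section{Counting the solutions}\label{s3}

We first solve $\Psi(u)G(u+\hf)=\Psi(u+1)$ formally, block by block. If
$\dim S=1$, the block of $\Psi$ is a symbol $\omega$ with
$\omega(u+1)=\zeta(u)\omega(u)$ and $\zeta(u)=G_S(u+\hf)$. If $S=S_x$, put
$\kappa^2=x^2-\alpha^2\beta^2\ne0$. Then
\begin{equation}\label{Ghat}
\diag(1,u)\,G_S(u+\hf)\,\diag(1,u+1)^{-1}=u^2\hat G+O(u),\qquad
\hat G=\begin{pmatrix}x&\kappa^2\\1&x\end{pmatrix}.
\end{equation}
The eigenvalues $x\pm\kappa$ of $\hat G$ are distinct, so this matrix can be
gauged to a diagonal one, $\diag(\zeta_+,\zeta_-)$, order by order in $1/u$.
The two rows of the block of $\Psi$ are then
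\[
\omega_\pm(u)\,\big((1,\pm\kappa)+O(1/u)\big)\diag(1,u),\qquad
\omega_\pm(u+1)=\zeta_\pm(u)\,\omega_\pm(u).
\]

We call the components $\varphi_1,\dots,\varphi_r$ of $\Psi Q$ the
\emph{$Q$-functions}. Since $\Psi(u)Q^{[j]}(u)=\varphi(u+j)$, we have
\[
C(u+\tfrac{r-1}2)=\frac{\Cas(\varphi)(u)}{\det\Psi(u)},\qquad
\Cas(\varphi)(u)=\det\big(\varphi_i(u+j-1)\big)_{i,j=1}^r .
\]

Group the $\varphi_i$ into \emph{classes} according to the leading term of
their $\zeta$. If $\alpha\beta\neq0$, this term is $zu^2$ with
$z+\alpha^2\beta^2/z=2x_S$. If $\alpha\beta=0$, then $\deg\gamma\in\{0,2\}$. The
two terms for $S_x$ are then $2xu^2$ and the leading term of $\gamma/(2xu^2)$,
while the one-dimensional $S$ give distinct terms of degree $\hf\deg\gamma$.
Hence different $\zeta$'s give different classes, with one exception. For
$\alpha\beta\ne0$, the modules $S=(e,f)$ and $-S$ share a class, and for a
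common symbol $\omega$,
\[
\omega_{\pm S}=\omega\,u^{\pm\delta_S}(1+O(1/u)),\qquad
\delta_S=\frac ae+\frac bf=\frac\xi e+\frac\eta f-n_S+n_{-S}.
\]
We set $\delta_S=0$ when $\alpha\beta=0$.

\begin{proposition}\label{count}
For non-resonant data, $C^0\neq0$ and $C/C^0=u^{2L}(\mathrm{const}+O(1/u))$,
with a non-zero constant independent of $Q$. If $C/C^0$ is an even polynomial
for all $Q$, then $Q\mapsto W_Q$ is a finite flat map $\CC^L\to\CC^L$ of degree
$\dim\sigma_\lambda$.
\end{proposition}
\prf Give $u$ the weight $1$, and $c_{S,i,k}$ the weight $2(k_i-k)/\dim S$.
Apart from $\omega$, the top weight part of a $Q$-function is
$u^{\delta_S}Q_{S,i}$ if $\dim S=1$, and $p\pm\kappa uq$ if $Q_{S,i}=(p,q)$. By
non-resonance, the highest exponents of $u$ are distinct within each class.
Lemma~\ref{cas} then shows that the top weight part of $C/C^0$ is a non-zero
multiple of $\prod_J\Wr_J/\Wr_J^0$. Here $\Wr_J$ is the ordinary Wronskian of
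the top parts in the class $J$, and $\Wr^0_J$ is the monomial obtained for
$Q^0$. This product has weight $2L$, which proves the first claim.

The coefficient of $u^{2L-2j}$ in $W_Q$ has weight at most $2j$. Suppose that
its part of weight $2j$ vanishes for $j=1,\dots,L$. Then each $\Wr_J$ is a
monomial. The highest and lowest exponents of a Wronskian are read off from
the highest and lowest exponents in echelon bases. They agree only if the
space is spanned by monomials. As $S$ and $-S$ involve disjoint sets of
exponents, (\ref{cell}) forces all $c_{S,i,k}$ to vanish.

The top parts therefore form a regular sequence. So the map is finite and flat,
and its degree is $\prod_{j=1}^L2j$ divided by the product of the weights of
the $c_{S,i,k}$. The numbers $k_i-k$ are the hook lengths of $\lambda^S$, so
the degree is given by (\ref{dim}).\finproof

\section{Proof of completeness}\label{s4}

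\subsection{Reduction to generic boundaries}

If $\alpha\beta\neq0$, rescaling $K^\pm$ reduces the theorem to
$\alpha=\beta=1$. It is enough to prove it when, moreover, $1,\xi,\eta$ are
linearly independent over $\mathbb Q$.

Indeed, any non-resonant data are a limit of rescaled data of this kind. The
module $\sigma_\lambda$ follows continuously if we keep the signs in
$(\pm\alpha,\pm\beta)$ fixed and realise $S_x$ by
\[
E=\begin{pmatrix}\alpha&0\\1&-\alpha\end{pmatrix},\qquad
F=\begin{pmatrix}\beta&2x-2\alpha\beta\\0&-\beta\end{pmatrix}.
\]
Since $C^0\neq0$ at the limit, $C/C^0$ remains an even polynomial, and
Proposition~\ref{count} gives (i). A solution of multiplicity $m$ splits into
$m$ nearby solutions under the perturbation. The total number is unchanged, so
all the solutions converge, and (\ref{main}) passes to the limit.

For these generic boundaries, Proposition~\ref{stab} allows us to increase
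$n_S$ for one-dimensional $S$. We therefore assume $n_S=n_{-S}$ in the rest of
this section. Then
\[
r=2n,\qquad a=\xi,\qquad b=\eta,\qquad \det G=\gamma^n .
\]

\subsection{Analytic structure of $\tau_Q$}\label{s42}

Put $Q^{[-j]}(u)=Q^{[j]}(-u)$. Then
\begin{equation}\label{shift}
G(u+\hf)\,Q^{[j]}(u+1)=
\begin{cases}Q^{[j+1]}(u),&j\ge0,\\ \gamma(u+\hf)\,Q^{[j+1]}(u),&j<0.\end{cases}
\end{equation}
For a finite set $I\subset\ZZ$, let $Q^I=\bigwedge_{j\in I}Q^{[j]}$ and
$\Delta_I(u)=\prod_{i<j\in I}(2u+i+j)$.

If $2u+i+j=0$, the vectors $Q^{[i]}(u)$ and $Q^{[j]}(u)$ are linearly
dependent. Indeed $Q(u+i)=Q(u+j)$, and the product
$G(u+i+\hf)\cdots G(u+j-\hf)$ is scalar because its arguments are symmetric
about $0$. The pairs with a given sum are disjoint, so $\Delta_I$ divides $Q^I$.

Now take $I_0=\{1-n,\dots,n-1\}$ and $I=I_0\cup\{n\}$, and define the
polynomials
\[
w(u+\hf)=\frac{Q^I(u)}{\Delta_I(u)},\qquad
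Q^*(u)=\frac{Q^{I_0}(u)}{\Delta_{I_0}(u)}\in\Lambda^{r-1}\CC^r=(\CC^r)^* .
\]
The polynomial $Q^*$ is even. So is $w$, because (\ref{shift}) gives
$Q^{I-1}(u+1)=Q^I(u)$ and $I-1=-I$. Again by (\ref{shift}), $C$ equals $w$ up to
a factor independent of $Q$, and
\begin{equation}\label{ratio}
\frac{C_1}{C}(u+\hf)=\frac{Q^{I_0\cup\{n+1\}}(u)}{Q^I(u)} .
\end{equation}

To compute degrees, renormalise $\Psi$ so that
$\Psi(u)G(u+\hf)=(u+\hf)^2\Psi(u+1)$. Then
$\varphi_i=z_i^uu^{\eps_i}(\mathrm{const}+O(1/u))$. For a component of level
$k$,
\begin{equation}\label{exp}
\begin{aligned}
S=(e,f):&\quad z=ef,&&\eps=2k+e\xi+f\eta,\\
S=S_x:&\quad z=x\pm\kappa,&&\eps=k-\hf .
\end{aligned}
\end{equation}
For the second line, note that the left-hand side of (\ref{Ghat}), divided by
$(u+\hf)^2$, is $(1-\frac1{2u})\hat G+\frac{x}{2u}\diag(1,-1)+O(u^{-2})$, and
that $\diag(1,-1)$ has zero diagonal in an eigenbasis of $\hat G$.

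Here $\det\Psi$ tends to a non-zero constant, and
$\Psi Q^{[j]}=u^{2|j|}(1+O(1/u))\varphi(u+j)$. Also $\sum_{j\in I}2|j|=2n^2$ and
$\deg\Delta_I=2n^2-n$. Lemma~\ref{cas} therefore gives
\begin{equation}\label{deg}
\deg w=n+\sum_i\eps_i-\sum_J\binom{n_J}2 ,
\end{equation}
where $n_J$ is the size of the class $J$. This holds for any even polynomial
column whose exponents are distinct within each class. It gives $\deg w=0$ for
$Q^0$, and $\deg w=2L$ on $\Omega_\lambda$. Hence $C/C^0\propto w$ is an even
polynomial, and part (i) of the theorem is proved.

Call $Q$ \emph{generic} if $W=W_Q$ has $2L$ zeros which, modulo $\hf\ZZ$, differ
from each other and from $0,\pm\xi,\pm\eta$. Let $Z$ be the set of these zeros,
and put $G^*(v)=G(-v)^T$ and
\[
B(y)=\frac{(\xi+y)(\eta+y)\,W(y+1)}{(2y+1)\,W'(y)} .
\]

\begin{proposition}\label{res}
For generic $Q$ there is a function $h$ on $Z$, with $h(y)h(-y)=1$, such that
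\begin{gather}
(\xi-y)(\eta-y)\,Q^*(y-\hf)=h(y)\,G^*(y)\,Q^*(y+\hf)\qquad(y\in Z),\label{glue}\\
\tau_Q(u)=\sum_S|\lambda^S|\,x_S+\sum_{y\in Z}\frac{h(y)B(y)}{u-y}.\label{polar}
\end{gather}
\end{proposition}
\prf At $u=y-\hf$ we have $Q^I=0$, while $Q^{I_0}$ and $Q^{I_0+1}$ are non-zero
because $w(y\mp1)\neq0$. Thus $Q^{I_0}=\vartheta\,Q^{I_0+1}$ there, for some
number $\vartheta$. By (\ref{shift}), for every vector $p$,
\[
Q^{I_0+1}(y-\hf)\wedge p=Q^{I_0}(y+\hf)\wedge G(-y)p,\qquad
Q^{I+1}(y-\hf)=\gamma(y)\,Q^I(y+\hf).
\]
The first identity gives (\ref{glue}) with
\[
h(y)=(\xi-y)(\eta-y)\,\vartheta\,\Delta_{I_0}(y+\hf)/\Delta_{I_0}(y-\hf).
\]
Combining (\ref{glue}) at $y$ and at $-y$ gives $h(y)h(-y)=1$. By the second
identity, the numerator of (\ref{ratio}) at $u=y-\hf$ is
$\vartheta\gamma(y)Q^I(y+\hf)$. As
$\Delta_I(u)/\Delta_{I_0}(u)=\prod_{k=1}^{r-1}(2u+k)$, the residue of $\tau_Q$
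at $y$ is $h(y)B(y)$.

There are no other poles. The numerator of (\ref{ratio}) is divisible by
$\Delta_{I_0\cup\{n+1\}}$, so $\frac{2u}{2u+r-1}\,C_1/C$ is a polynomial divided
by $w$. Also $Q^{[n+1]}=\xi\eta\,Q^{[n]}$ at $u=-n-\hf$. Hence $C_1/C$ and
$C_1^0/C^0$ both equal $\xi\eta$ at $u=-r/2$.

Finally, (\ref{flag}) and Lemma~\ref{cas} give, with $\eps_i^0$ the exponents of
the vacuum,
\[
\frac{C_1}C-\frac{C_1^0}{C^0}=u\sum_iz_i(\eps_i-\eps_i^0)+O(1)
=2u\sum_S|\lambda^S|x_S+O(1).
\]
This fixes the value at infinity.\finproof

The proof also shows that $W_Q(u)\tau_Q(u)$ is polynomial in $u$ and $Q$.

We shall need the $Q$-functions of $Q^*$. The matrix $G^*$ is conjugate, by a
constant matrix, to $G$ with $S$ and $-S$ exchanged. Its formal solution
$\Psi^*$ is $(\Psi^T)^{-1}$ times a scalar series $1+O(1/u)$. The components of
$\Psi^*Q^*$ are therefore
\begin{equation}\label{dual}
\varphi_i^*(u)=u^{n-1}(\mathrm{const}+O(1/u))\,
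\Cas(\varphi_j:j\neq i)(u-n+1).
\end{equation}
By Lemma~\ref{cas} and (\ref{deg}), $\varphi_i^*$ has base $z_i^{-1}$ and exponent
\begin{equation}\label{dualexp}
\eps_i^*=2L-2-\eps_i+n_{J(i)},
\end{equation}
where $J(i)$ is the class of $\varphi_i$. These exponents are distinct within
each class. Summing them gives
\begin{equation}\label{dualsum}
\sum_i\eps_i^*-\sum_J\binom{n_J}2=2L(r-1)-n .
\end{equation}

\subsection{Construction of an eigenvector}

A \emph{signed ordering} for $Q$ is a point $y\in\CC^L$ with
$W_Q=\prod_j(u^2-y_j^2)$. We say that $\sigma_\mu$ \emph{carries} $Q$ if, for
every signed ordering $y$, there is a non-zero $\psi\in\sigma_\mu$ such that
\[
\big(\tau(u;y)-\tau(\infty)\big)\psi=\big(\tau_Q(u)-\tau_Q(\infty)\big)\psi
\quad\text{for all }u .
\]

\begin{proposition}\label{carry}
There is a sector $\sigma_\mu$ which carries every $Q\in\Omega_\lambda$.
\end{proposition}
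\prf Let $Q$ be generic, and let $\cF$ be the space of functions on its $2^LL!$
signed orderings. Let $\iota_j$ change the sign of $y_j$. Define on $\cF$
\begin{gather*}
\hat P_i=\pi_i+\frac1{y_i-y_{i+1}}(\pi_i-1),\qquad
\hat E=\iota_1-\frac\xi{y_1}(\iota_1-1),\\
\hat F=h(y_L)\iota_L+\frac\eta{y_L}\big(h(y_L)\iota_L-1\big).
\end{gather*}
Since $h(y)h(-y)=1$, the operators $\iota_1$, $\pi_i$, $h(y_L)\iota_L$ obey the
Coxeter relations of type $C_L^{(1)}$, and they act on the $y_j$ as reflections.
It is standard that the associated Demazure--Lusztig operators
$\hat E,\hat P_i,\hat F$ obey the same relations \cite{Lus,Che2}. These
relations present $\cA_L$ on the generators $E_1$, $P_{i,i+1}$, $F_L$. So $\cF$
is an $\cA_L$-module.

\medskip\noindent\emph{Step 1: the dual of a simple submodule of $\cF$ carries $Q$.}
Let $\sigma$ be this dual. It is a simple module through the anti-automorphism
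which fixes the generators. Evaluation at $y$ defines $\psi(y)\in\sigma$, and
the three formulae above become
\begin{gather*}
\check R_i(y_i-y_{i+1})\,\psi(y)=\psi(\pi_iy),\qquad
(\xi+y_1E_1)\,\psi(\iota_1y)=(\xi+y_1)\,\psi(y),\\
(\eta+y_LF_L)\,\psi(y)=(\eta+y_L)h(y_L)\,\psi(\iota_Ly).
\end{gather*}
These relations are invertible, so $\psi(y)\ne0$ for every $y$.

By (\ref{tau}), the residue of $\tau(u;y)$ at $u=y_L$ is
$X_L(y_L)(\eta+y_LF_L)/2y_L$. Moreover $X_L(y_L)$ equals
\[
\check R_{L-1}(y_L-y_{L-1})\cdots\check R_1(y_L-y_1)\,K_1^-(y_L)\,
\check R_1(y_L+y_1)\cdots\check R_{L-1}(y_L+y_{L-1})
\]
times $\prod_{k<L}\frac{(y_L+1)^2-y_k^2}{y_L^2-y_k^2}$. Acting on $\psi(y)$, the
successive factors change the sign of $y_L$, move it to the first position,
change its sign again and move it back. The eigenvalue is $h(y_L)B(y_L)$.

In the same way, the residue $(\eta-y_LF_L)X_L(-y_L)/(-2y_L)$ at $-y_L$ acts as
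$h(-y_L)B(-y_L)$. The residues at the other points $\pm y_j$ are reduced to
these by (\ref{cov}). Comparison with (\ref{polar}) proves the claim.

\medskip\noindent\emph{Step 2: the functions of $y_L$ alone form a subspace $\cF'$
stable under $E_L$ and $F_L$, on which the eigenvalues of $x_L$ lie in
$\{x_S:n_S>0\}\cup\{\pm1\}$.}
The space $\cF'$ is spanned by the coefficients of the polynomial
$\Gamma(v)=W(v)/(v-y_L)$, of degree $2L-1$. Put
$\Pi_\pm=\prod_k(1+\frac1{v\pm y_k})$, so that $\Pi_+\Pi_-=W(v+1)/W(v)$. The
formula $\hat P_i\frac1{v-y_{i+1}}=\frac1{v-y_i}(1+\frac1{v-y_{i+1}})$ and
partial fractions give
\begin{gather*}
\hat P_1\cdots\hat P_{L-1}\frac1{v-y_L}=\frac{\Pi_-}{v+1-y_1},\qquad
\hat P_{L-1}\cdots\hat P_1\frac1{v+y_1}=\frac{\Pi_+}{v+1+y_L},\\
\hat E\,\frac{\Pi_-}{v+1-y_1}=\frac{\Pi_-}{2v+1}
\left(\frac{2\xi-1}{v+1-y_1}+\frac{2(v+\xi)}{v+y_1}\right).
\end{gather*}
As $E_L$ acts by $\hat P_{L-1}\cdots\hat P_1\hat E\hat P_1\cdots\hat P_{L-1}$, we
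obtain
\[
(2v+1)\,E_L\Gamma(v)=(2\xi-1)\Gamma(v)-2(v+\xi)\Gamma(-v-1).
\]
For $y\in Z$, $\Gamma(y)$ is $W'(y)$ times the indicator function of $y_L=y$.
Hence
\[
h(y)(\eta+yF_L)\Gamma(y)=(\eta-y)\Gamma(-y).
\]
This proves that $\cF'$ is stable.

Suppose now that $x_L$ has an eigenvalue $x$ outside the stated set. Then $\cF'$
has a quotient $S_x$, which we realise by $E=\diag(-1,1)$ and
$F=\big(\begin{smallmatrix}-x&1-x^2\\1&x\end{smallmatrix}\big)$. The image
$\chi(u)$ of $\Gamma(u-\hf)$ is a non-zero polynomial of degree $m<2L$. The
relation for $E_L$ says that $\chi=(q_1,(\xi-\hf+u)q_2)$, with $q=(q_1,q_2)$ even
and of level $m$. The relation for $F_L$ then says that $q$ obeys (\ref{glue}),
with $G^*(y)$ replaced by
\begin{multline*}
\diag(\xi-y,1)(\eta+yF)\diag(1,\xi+y)\\
=\xi\eta+xy^2+y\begin{pmatrix}-\eta-x\xi&(1-x^2)(\xi^2-y^2)\\1&\eta+x\xi\end{pmatrix}.
\end{multline*}
A constant upper unitriangular change of basis turns this matrix into
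$G_{S_x}(y)$, and it preserves the level.

Form the polynomial $\tilde w$ of Section~\ref{s42} for the column
$Q^*\oplus q$ and the matrix $G^*\oplus G_{S_x}$, of size $r+2$. The vector $q$
adds two new classes, each with exponent $m-\hf$. By (\ref{deg}) and
(\ref{dualsum}), $\tilde w$ is non-zero and
\[
\deg\tilde w=2L(r-1)+2m<2L(r+1).
\]
On the other hand, (\ref{glue}) shows that the columns $j$ and $j+1$ of the
determinant are proportional whenever $u+j+\hf\in Z$. There are $r+1$ pairs of
adjacent columns, so $\tilde w$ has $2L(r+1)$ distinct zeros. This is a
contradiction.

\medskip\noindent\emph{Step 3.}
The constant function $1\in\cF'$ is killed by a polynomial in $x_L$ whose roots
lie in the set of Step~2. It is invariant under $\mathfrak S_L$, so the same
polynomial in any $x_j$ kills it, and hence kills $\cA_L\cdot1$. Apply Step~1 to
a simple submodule of $\cA_L\cdot1$. We find that every generic $Q$ is carried by
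a sector from a finite list, independent of $Q$.

The existence of $\psi$ is a closed condition on the pair $(Q,y)$. The projection
$(Q,y)\mapsto Q$ is finite and flat, hence open. So the set of $Q$ carried by a
given sector is Zariski closed. Since $\Omega_\lambda$ is irreducible and the
generic $Q$ are dense, one sector carries all of $\Omega_\lambda$.\finproof

\subsection{Identification of the sector}

\begin{proposition}\label{ident}
If $\sigma_\mu$ carries every generic $Q\in\Omega_\lambda$, then $\mu=\lambda$.
For generic $\theta$, the solutions of (\ref{WBE}) give $\dim\sigma_\lambda$
distinct functions $\tau_Q$.
\end{proposition}
\prf We use induction on $L$, the case $L=0$ being trivial, and let
$s=1/\theta_L$ tend to $0$. For a box $\square$ of $\lambda^S$ with content $c$
(column minus row), put
\[
\nu_\square=c\quad\text{if }\dim S=2,\qquad
\nu_\square=2c+e\xi+f\eta\quad\text{if }S=(e,f).
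\]
Let $z$ be an eigenvalue of $EF$ on $S$. By our assumption on $\xi$ and $\eta$,
the pair $(z,\nu_\square)$ determines $S$ and $c$.

\medskip\noindent\emph{Solutions near infinity.}
Let $\square$ be removable, in row $i$ of $\lambda^S$, so that $c=k_i-n_S$. Fix
generic $\theta'=(\theta_1,\dots,\theta_{L-1})$ and a corresponding solution
$Q'\in\Omega_{\lambda-\square}$. Add $\rho\,p_{k_i}$ to $Q'_{S,i}$. For $\rho\ne0$
this gives, after recombination, a point $Q\in\Omega_\lambda$.

The coefficient of $u^{2L}$ in $w$ is a non-zero multiple of $\rho^{\dim S}$. So
one pair of zeros $\pm\theta_L$ escapes as $\rho\to0$, with $\theta_L^{-2}$ equal
to $\rho^{\dim S}$ times a unit. The map $Q'\mapsto W_{Q'}$ is unramified over
generic $\theta'$. We may thus let $Q'$ vary holomorphically with $\rho$ so that
the other zeros stay fixed. Solving for $\rho$ in terms of $s$, we obtain
$\dim S$ arcs $Q(s)$ of solutions of (\ref{WBE}), along which
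$\tau_{Q(s)}\to\tau_{Q'}$.

Put $u=\tilde u/s$ and expand in $s$. The leading forms of the $Q$-functions are
monomials in $\tilde u$, except for those coming from $Q_{S,i}$, which are
binomials. The leading form of $w$ is $\tilde u^{2L-2}(1-\tilde u^2)$. By
Lemma~\ref{cas}, exactly one class Wronskian vanishes at $\tilde u=1$. Let $z$ be
the base of this class and $\varphi_j$ its binomial member. If $\dim S=2$, the
Wronskian of the class $1/z$ vanishes at $\tilde u=-1$, and the two arcs exchange
$z$ and $1/z$.

By (\ref{dual}), the leading form of $z^u\varphi_j^*$ is $\tilde u^{\eps_j^*}$ if
$\dim S=1$, and $\tilde u^{\eps_j^*-1}(1+\tilde u)$ if $\dim S=2$. Here
$\eps^*_j$ is the exponent (\ref{dualexp}) for $\lambda$. In both cases,
(\ref{exp}) shows that the logarithmic derivative at $\tilde u=1$ is
$2L-2-\nu_\square$. Applying $\Psi^*$ to (\ref{glue}) gives
\begin{align*}
h(\theta_L)&=(1-\xi s)(1-\eta s)\,
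\frac{\varphi_j^*(\theta_L-\hf)}{\varphi_j^*(\theta_L+\hf)}\\
&=z\big(1+(\nu_\square-2L+2-\xi-\eta)s+O(s^2)\big).
\end{align*}
Since $2sB(\theta_L)=1+(2L-2+\xi+\eta)s+O(s^2)$, we find
\begin{equation}\label{asym}
2s\Res_{u=\theta_L}\tau_{Q(s)}=z\big(1+\nu_\square s+O(s^2)\big).
\end{equation}

By (\ref{dim}) and the induction hypothesis, there are $\dim\sigma_\lambda$
triples $(\square,z,Q')$, and their data $(z,\nu_\square,\tau_{Q'})$ are
distinct. For small $s\neq0$ they give $\dim\sigma_\lambda$ distinct functions
$\tau_Q$. This is a Zariski open condition on $\theta$, so the second claim holds.

\medskip\noindent\emph{The spin chain near infinity.}
With $\Sigma=\sum_{k<L}P_{kL}$, formula (\ref{tau}) gives
\[
2s\Res_{u=\theta_L}\tau=E_LF_L+sT+O(s^2),\qquad
T=\Sigma E_LF_L+E_L\Sigma F_L+\xi F_L+\eta E_L .
\]
The operator $E_LF_L$ is diagonalisable on $\sigma_\mu$. Let $\mathsf p$ be the
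projector onto its $z$-eigenspace. Then
\[
\mathsf pT\mathsf p=z\,\mathsf p\,(\Sigma+E_L\Sigma E_L+\xi E_L+\eta F_L)\,\mathsf p .
\]

Realise $\sigma_\mu$ in a tensor power of $\bigoplus_SS\otimes\CC^L$. The operator
$\mathsf p(P_{kL}+E_LP_{kL}E_L)\mathsf p$ vanishes unless sites $k$ and $L$ have
the same label $S$. In that case it is $2/\dim S$ times the transposition of the
two factors $\CC^L$. These transpositions add up to a Jucys--Murphy element,
which acts by the content of the removed box. Also
$\mathsf pE_L\mathsf p=\mathsf pF_L\mathsf p=0$ if $\dim S=2$. Hence
$\mathsf pT\mathsf p$ acts as $z\nu_{\square'}$ on the image under $\mathsf p$ of
the summand $\sigma_{\mu-\square'}\otimes S(\square')$.

For generic $s$, let $\psi_s\in\sigma_\mu$ be a unit eigenvector carrying $Q(s)$.
Let $\psi_0$ be a limit point as $s\to0$. By (\ref{asym}),
$\mathsf p\psi_0=\psi_0$ and $\mathsf pT\psi_0=z\nu_\square\psi_0$. So $\psi_0$
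lies in the summand of the unique removable box $\square'$ of $\mu$ with the same
label and content as $\square$.

The last term of (\ref{tau}) tends to zero with $s$. Therefore
$\sigma_{\mu-\square'}$ carries every generic $Q'\in\Omega_{\lambda-\square}$. By
induction $\mu-\square'=\lambda-\square$, and so $\mu=\lambda$.\finproof

We can now finish the proof of Theorem~\ref{thm}. On $\sigma_\lambda$ one has
$\tau(\infty)=\sum_S|\lambda^S|x_S=\tau_Q(\infty)$. By Propositions~\ref{carry}
and~\ref{ident}, for generic $\theta$ the $\tau_Q(u)$ are $\dim\sigma_\lambda$
distinct eigenvalues of $\tau(u)$ on $\sigma_\lambda$. This is (\ref{main}). Both
sides are continuous in $\theta$, by Proposition~\ref{count}, so the identity
holds for all $\theta$.\finproof

\section{Dressing functions}\label{s5}

Suppose that all the composition factors of $V$ are one-dimensional, as happens
when $K^+$ and $K^-$ commute. List them in any order as $(e_l,f_l)$,
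$1\le l\le M+N$. Let $\varsigma_l=1$ for an even factor and $\varsigma_l=-1$ for an
odd one, so that the order fixes a Dynkin diagram. Put
\[
u_l=u+\hf\sum_{k\le l}\varsigma_k,\qquad
\xi_l=\xi-\hf\sum_{k\le l}\varsigma_ke_k,\qquad
\eta_l=\eta-\hf\sum_{k\le l}\varsigma_kf_k .
\]

\begin{proposition}
If $\alpha\beta\neq0$, assume that $\xi/e+\eta/f\notin\ZZ$ whenever both $(e,f)$
and $(-e,-f)$ occur in $V$. Then, for all $\theta$, every eigenvalue of $t(u)$ has
the form
\begin{multline}\label{dress}
\sum_{l=1}^{M+N}\varsigma_l\,\frac{u(u+\frac d2)}{u_{l-1}u_l}\,
(\xi_{l-1}+e_lu_{l-1})(\eta_{l-1}+f_lu_{l-1})\\
\times\frac{W_{l-1}(u_{l-1}+\varsigma_l)}{W_{l-1}(u_{l-1})}\,
\frac{W_l(u_l-\varsigma_l)}{W_l(u_l)},
\end{multline}
where the $W_l$ are even polynomials, $W_0=\prod_j(u^2-\theta_j^2)$ and
$W_{M+N}=1$.
\end{proposition}
\prf Let $\tau=\tau_Q$ and $W=W_Q$, and take $S=(e,f)$ with $n_S\geq1$. Deleting
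$Q_{S,1}$ removes the first row of $\lambda^S$. It leaves $a$ and $b$ unchanged,
so it replaces $(\xi,\eta)$ by $(\xi-e/2,\eta-f/2)$. By the theorem, the new column
gives a polynomial $\bar W$ and an eigenvalue $\bar\tau$ of the chain whose
inhomogeneities are the zeros of $\bar W$. Use (\ref{flag}), with the deleted
function in the last position. For $\varsigma=1$ it gives
\begin{equation}\label{back}
\tau(u)=\frac{2u}{2u+\varsigma}\,\bar\tau(u+\tfrac\varsigma2)
+\Theta(u)\left(\frac{W(u+\varsigma)\,\bar W(u-\frac\varsigma2)}
{W(u)\,\bar W(u+\frac\varsigma2)}-1\right),
\end{equation}
with $\Theta$ independent of $\lambda$ and $Q$. For $L=1$ and $\lambda^S=(1)$,
formula (\ref{tau}) gives $\tau=(\xi+eu)(\eta+fu)/(u^2-\theta_1^2)$. Hence
$\Theta=\varsigma(\xi+eu)(\eta+fu)/(2u+\varsigma)$.

Expression (\ref{tau}) is invariant when $P_{ij},u,\theta_j,\xi,\eta$ all change
sign, and $P_{ij}\to-P_{ij}$ transposes the partitions. So (\ref{back}) also holds
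for $\varsigma=-1$, with the first column of $\lambda^S$ removed and new parameters
$(\xi+e/2,\eta+f/2)$. In both cases $\xi/e'+\eta/f'$ changes by an integer for every
$(e',f')$, so no resonance appears.

A direct computation shows that $\str K^+K^-/(2u+d)$ obeys (\ref{back}) with the
bracket replaced by $1$, when a factor $S$ of parity $\varsigma$ is removed from $V$.
Add the two relations and iterate over $l$. If $m(\lambda)\neq0$, no box is left
after the $M+N$ steps, and we obtain (\ref{dress}).\finproof

\paragraph{Remark.} For scalar $K^+$ one may take $F=1$, and the hypothesis is then
empty. In this case (\ref{dress}) is the form of the eigenvalues assumed in
\cite[Sect.~5]{AACDFR}. The nested Bethe equations express the cancellation of its
poles at the zeros of the $W_l$, when these are simple and in general position.

\appendix

\section{Casoratians}

\begin{lemma}\label{cas}
Put $u=\tilde u/s$. For $i$ in the class $J$, of size $n_J$, let
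\[
\varphi_i=\omega_J(u)\,s^{-w_i}\big(g_i(\tilde u)+O(s)\big).
\]
Suppose that the $\zeta_J=\omega_J(u+1)/\omega_J(u)$ are Laurent series in $1/u$ with
distinct leading terms, and that the Wronskians $\Wr_J=\Wr(g_i:i\in J)$ are non-zero.
Then
\[
\Cas(\varphi)=\mathrm{const}\cdot u^m\prod_J\omega_J^{n_J}\cdot
s^{\sum_J\binom{n_J}2-\sum_iw_i}\Big(\prod_J\Wr_J(\tilde u)+O(s)\Big).
\]
The non-zero constant and the integer $m$ depend only on the $n_J$ and on the leading
terms of the $\zeta_J$. If these terms are constants, then $m=0$.
\end{lemma}
\prf With $\nabla\phi(u)=\phi(u+1)-\phi(u)$, one has
\[
\Cas(\varphi)=\varphi_1(u)\cdots\varphi_1(u+r-1)\,
\Cas\big(\nabla(\varphi_2/\varphi_1),\dots,\nabla(\varphi_r/\varphi_1)\big).
\]
For $i$ in the class $J_1$ of $\varphi_1$, the operator $\nabla$ acts on
$\varphi_i/\varphi_1$ to leading order as $s\,\partial_{\tilde u}$. For $i$ in another
class $J$, it multiplies by the leading term of $\zeta_J/\zeta_{J_1}-1$, a non-zero
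monomial which depends only on $J$. The claim follows by induction on $r$, using
$\Wr(g_1,\dots,g_k)=g_1^k\Wr(g_1/g_1,\dots,g_k/g_1)$ and
$\Wr(1,g_2,\dots,g_k)=\Wr(g_2',\dots,g_k')$.\finproof

Let $\mathsf T$ be the shift $u\to u+1$. The monic operator of order $r$ which kills
the $\varphi_i$ factorises as $(\mathsf T-\mathsf z_r)\cdots(\mathsf T-\mathsf z_1)$,
where
\[
\mathsf z_i(u)=\frac{\phi_i(u+1)}{\phi_i(u)},\qquad
\phi_i=\frac{\Cas(\varphi_1,\dots,\varphi_i)}{\Cas(\varphi_1,\dots,\varphi_{i-1})}.
\]
By Cramer's rule, its coefficient of $\mathsf T^{r-1}$ gives
\begin{equation}\label{flag}
\frac{C_1}{C}(u)=\sum_{i=1}^r\mathsf z_i\big(u+\tfrac{r+1}2-i\big).
\end{equation}
If $\Psi$ is normalised with $G/g$ in place of $G$, for a scalar function $g$, the
right-hand side is multiplied by $g(u+\frac r2)$.

\section{Adding an empty row}

\begin{proposition}\label{stab}
Let $\alpha=\beta=1$, with $1,\xi,\eta$ linearly independent over $\mathbb Q$, and let
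$\dim S=1$. The spaces $\Omega_\lambda$ defined with $n_S+1$ and with $n_S$ rows are
isomorphic. The isomorphism preserves $\tau_Q$, and it preserves $C/C^0$ up to a
non-zero constant.
\end{proposition}
\prf Changing the signs of $(a,E)$ or of $(b,F)$ multiplies $G$ by $-1$, up to a
constant diagonal conjugation. We may thus assume $S=(1,1)$. Unbarred symbols refer to
$n_S+1$ rows and barred ones to $n_S$ rows. Then $\bar a=a+\hf$, $\bar b=b+\hf$ and
$\bar r=r-1$, and the last component of $Q$ with label $S$ equals $1$.

Let $U(v)$ be block diagonal, with blocks
\[
U_{(e,f)}=(a-v)^{(1-e)/2}(b-v)^{(1-f)/2},\qquad U_{S_x}=Y(v)+a+b+(x-1)v .
\]
One has $\det U_{S_x}=2(1-x)(a-v)(b-v)$, and block by block
\begin{equation}\label{fact}
\frac{G(v)}{G_S(v)}=U(-v)^{-1}U(v),\qquad
\frac{\bar G(v)}{\bar G_S(v)}=U(v-\hf)\,U(-v-\hf)^{-1}.
\end{equation}
This is immediate for the scalar blocks. For $S_x$, the first relation follows from
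$vU_{S_x}(v)=G_{S_x}(v)-G_S(-v)$. The second holds after a constant upper unitriangular
conjugation, because multiplying out gives
\[
U_{S_x}(v-\hf)\,\mathrm{adj}\,U_{S_x}(-v-\hf)=2(1-x)\left(\bar a\bar b+xv^2+
v\begin{pmatrix}-\frac{x+1}2&*\\1&\frac{x+1}2\end{pmatrix}\right),
\]
and the entry $*$ is fixed by the determinant.

Now define the even polynomial
\[
\bar Q(v)=\frac{U(v)\,Q(v+\hf)-U(-v)\,Q(v-\hf)}{2v}.
\]
On components with label $S$, this map sends $p_k$ to $kp_{k-1}$ plus lower levels. On
the others it sends $p_k$ to a multiple of $p_k$ plus lower levels. The multiple is
$x-1$, $-1$ or $k-a-b$, and is never zero. Deleting the component which has become
zero, and recombining, we obtain an isomorphism of the two spaces $\Omega_\lambda$. It
also sends the vacuum to the vacuum.

Normalise $\Psi$ with $G/G_S$, so that one $Q$-function equals $1$. By (\ref{fact}),
$\bar\Psi(v)=\Psi(v-\hf)U(-v)^{-1}$ is a formal solution for $\bar G/\bar G_S$. The other
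$Q$-functions thus satisfy
\[
\varphi_i(v+\hf)-\varphi_i(v-\hf)=2v\,\bar\varphi_i(v).
\]
Hence $C$ and $\bar C$ agree up to a factor independent of $Q$. The operator which
kills the $\varphi_i$ has $\mathsf T-1$ as a right factor, and its subleading
coefficient gives
\[
\frac{C_1}{C}(u)=G_S(u+\tfrac r2)+\frac{2u+r}{2u+r-2}\,\frac{\bar C_1}{\bar C}(u).
\]
Substitution in (\ref{tauQ}) yields $\tau_Q=\tau_{\bar Q}$.\finproof

\end{document}
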